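\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\qd}{{[1]}}
\newcommand{\Dp}{\mathcal{D}_+}
\newcommand{\Hull}{\mathcal{H}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Failure of almost periodicity in time]{Generic failure of almost periodicity in time for~the~Camassa--Holm flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost periodic initial data with positive momentum give rise to global solutions of the Camassa--Holm equation that are bounded and almost periodic in space.
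We prove that, for every frequency module that is not cyclic, these solutions are generically not almost periodic in time and their orbits are not relatively compact.
This holds for smooth and for analytic data, and it answers Deift's question in the negative for this equation.
The proof is based on rotation angles for the isospectral problem
\[
-f'' + \frac{1}{4} f = z\, \omega f.
\]
\end{abstract}

\maketitle

\section{Introduction}

The topic of this article is the long-time behavior of solutions to the Camassa--Holm equation
\begin{align}\label{eqnCH}
 u_{t} -u_{xxt}  = 2u_x u_{xx} - 3uu_x + u u_{xxx}
\end{align}
whose initial data are almost periodic in space.
Background on this equation and further references can be found in \cite{brco07, caho93, coes98, comc99, como00}.
We work in the regime without wave breaking, where the momentum $\omega=u-u_{xx}$ is non-negative, and write the equation as
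\begin{align}\label{eqnCHP}
 u_t+uu_x+P_x & =0, & P & =\frac12\, \E^{-|\cdot|}\ast\Bigl(u^2+\frac12 u_x^2\Bigr).
\end{align}

\begin{definition}\label{defSol}
 Let $\Dp$ be the set of bounded, continuous and non-negative functions on $\R$.
 A global solution with initial momentum $\omega_0\in\Dp$ is a real-valued function $u$ on $\R^2$ that satisfies~\eqref{eqnCHP} and $\omega(\,\cdot\,,0)=\omega_0$, such that $u$, $u_x$, $u_{xx}$ and $u_t$ are continuous and bounded on every strip $\R\times[-T,T]$.
\end{definition}

The flow is tied to the isospectral problem
\begin{align}\label{eqnISP}
 -f'' + \frac{1}{4} f = z\, \omega f.
\end{align}
For smooth, positive and periodic momenta, this problem was used in \cite{co98, comc99} to describe the isospectral sets and to integrate the flow.
Finite gap solutions and periodic multi-peakons are treated in \cite{besasz05, InvPeriodMP, geho08}, and Floquet theory on the full periodic phase space of the conservative flow is due to Eckhardt, Kostenko and Nicolussi \cite{EKN}.
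The picture suggested by these works is that of a linear motion on a torus, and it is natural to ask whether it survives when periodicity of the data is relaxed to almost periodicity.

For the Korteweg--de Vries equation, whose smooth periodic solutions are almost periodic in time \cite{mctr76}, this is a well-known question of Deift \cite{de08, de17}.
The answer is affirmative for certain reflectionless data \cite{bdgl18, eg94, evy19}, among them small analytic quasi-periodic data with Diophantine frequencies.
A program towards a counterexample was laid out in \cite{dlvy21}, and a bounded solution that loses almost periodicity in space was found in \cite{ckv24}.
The closest earlier work is the recent preprint \cite{limper}, which constructs smooth limit-periodic counterexamples for the Korteweg--de Vries and the defocusing nonlinear Schr\"odinger equation.
For~\eqref{eqnCH}, we know of no result on this question beyond the periodic and finite gap cases.

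We show here that, for the Camassa--Holm flow, failure of almost periodicity in time is the generic behavior.
Let $\Mod$ be any subgroup of $\R$ that is not cyclic, for example $\mathbb{Q}$ or $\Z+\sqrt2\,\Z$.
For a residual set of smooth positive initial momenta with frequencies in $\Mod$, the function $t\mapsto u(x,t)$ is not even asymptotically almost periodic for any $x$ in a dense open set, and the orbit is not relatively compact in the uniform norm (Theorem~\ref{thmGeneric}).
The periodic case is thus the only one in which the frequency module can guarantee almost periodicity in time.
The same conclusions hold for momenta that are analytic and free of zeros in a strip.
They also hold for momenta $F(\alpha x)$ with a generic positive $F\in C^r(\mathbb{T}^d)$, for {\em every} rationally independent $\alpha\in\R^d$ if $r<d-1$ and for $r=\infty$ if $\alpha$ is Liouville, and with a generic analytic $F$ if $\alpha$ is generic.
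On an open set of data, the generic failure occurs at every point $x$ (Theorem~\ref{thmEvery}), and there are explicit entire examples with non-compact orbit (Theorem~\ref{thmExample}).
We do not claim that the exponent $d-1$ is optimal.
Analytic functions $F$ with Diophantine $\alpha$ are not covered, and neither are momenta that change sign.

Section~\ref{secGS} constructs the global solutions and Section~\ref{secSP} collects the spectral theory that we need.
In Section~\ref{secRA}, we attach a rotation angle to each spectral gap, in the spirit of Johnson and Moser \cite{jomo82}, and show that almost periodicity in time keeps this angle within a bounded distance of a linear function.
In Section~\ref{secGen}, we rule this out generically by modulating the amplitude of the data on a very long scale.
Distant regions then rotate at different speeds for a long time, although they have to share a single mean frequency.
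The intuition behind this comes from Whitham's modulation theory \cite{wh74}, and the use of small divisors to make perturbations small in $C^r$ is familiar from Herman's work on the destruction of invariant curves \cite{he83}.

\subsection*{Notation}
Almost periodicity is understood in the sense of Bohr; see \cite{lezh82} for the standard facts.
A continuous function is {\em asymptotically almost periodic} if it differs from an almost periodic function by one that tends to zero at $+\infty$.
A set of reals is {\em relatively dense} if it meets every interval of some fixed length.
We equip $H^1(\R)$ with the scalar product
\begin{align}
 \langle f,h\rangle = \int_\R f'(x)h'(x)^\ast dx+\frac14\int_\R f(x)h(x)^\ast dx.
\end{align}
The unit vectors $\delta_y=\E^{-|\cdot-y|/2}$ then satisfy $\langle f,\delta_y\rangle=f(y)$.
The letter $C$ denotes constants whose value may change from line to line.

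\section{Global solutions}\label{secGS}

Let $u$ be a global solution with initial momentum $\omega_0\in\Dp$ and fix $M>0$ with $\omega_0\le M$.
Differentiating~\eqref{eqnCHP} shows that $u_x$ is continuously differentiable with
\begin{align}\label{eqnux}
 u_{xt}+uu_{xx}=u^2-\frac12u_x^2-P.
\end{align}
Define $q$ by $q_t=u(q,t)$ and $q(\xi,0)=\xi$.
If we integrate~\eqref{eqnux} along these curves and differentiate with respect to $\xi$, we find
$\partial_t(u_{xx}q_\xi)=(2uu_x-u_xu_{xx}-P_x)q_\xi$, where $u$ and $P$ are evaluated at $(q,t)$.
Together with $\partial_t\, u(q,t)=-P_x$ and $q_{\xi t}=u_xq_\xi$, this gives
\begin{align}\label{eqnTransport}
 \omega(q(\xi,t),t)\,q_\xi(\xi,t)^2=\omega_0(\xi).
\end{align}
In particular, $\omega$ stays non-negative, and $u=\frac12\E^{-|\cdot|}\ast\omega$ satisfies $|u_x|\le u$.

We use the Lax pair in terms of the quasi-derivative $f^\qd=f_x-zu_xf$; compare \cite{LagrangeCH, EKN}.
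For $z\neq0$, it is given by the trace-free matrices
\begin{align}
 U & =\begin{pmatrix} zu_x & 1\\ \frac14-zu-z^2u_x^2 & -zu_x\end{pmatrix}, &
 V & =-uU+\begin{pmatrix} 0 & -\frac1{2z}\\ \frac u2-\frac1{8z}+z(P-u^2) & 0\end{pmatrix}.
\end{align}

\begin{lemma}\label{lemLax}
 For $z\ne0$, the system
 \begin{align}\label{eqnLax}
  Y_x & =UY, & Y_t & =VY,
 \end{align}
 has a unique solution $Y=(f,f^\qd)$ on $\R^2$ with any prescribed value at the origin.
 The function $f$ solves~\eqref{eqnISP} at each time.
 If $z$ is real and $f$ vanishes at some point, then it vanishes along the whole curve
 \begin{align}\label{eqnChar}
  \dot x=u(x,t)+\frac1{2z}
 \end{align}
 through this point.
\end{lemma}

\begin{proof}
 Equations~\eqref{eqnCHP} and~\eqref{eqnux}, together with the identity $(u_x^2)_t+(uu_x^2)_x=2u_x(u^2-P)$ that follows from the latter, give $U_t-V_x+UV-VU=0$.
 Solve the second equation in~\eqref{eqnLax} on the line $x=0$ and then the first one for each $t$.
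 The function $Y_t-VY$ solves the first equation and vanishes for $x=0$, so it is zero.
 The first equation is equivalent to~\eqref{eqnISP}, and the second one gives
 \begin{align}\label{eqnft}
  f_t+\Bigl(u+\frac1{2z}\Bigr)f_x=\frac12u_xf,
 \end{align}
 which proves the last claim.
\end{proof}

If $z$ is real and $f$ is a real solution of~\eqref{eqnISP} without zeros on the support of a compactly supported real function $h\in H^1(\R)$, then we have Jacobi's identity
\begin{align}\label{eqnJacobi}
 \langle h,h\rangle-z\int_\R \omega h^2\,dx=\int_\R f^2\,\bigl((h/f)'\bigr)^2dx\ge0.
\end{align}
It yields bounds that are uniform in time.
The idea of controlling solutions by the spectral gap around zero is taken from \cite{StepCH}.

\begin{lemma}\label{lemBounds}
 On all of $\R^2$ we have
 \begin{align}
  |u_x| & \le u\le 2M, & |P_x| & \le P\le 6M^2, & 0 & \le\omega\le M\E^{4M|t|}.
 \end{align}
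 In particular, $U$ and $V$ are bounded on $\R^2$ in terms of $M$ and $z$.
\end{lemma}

\begin{proof}
 Let $z=1/(4M)$, so that $\frac14-z\omega_0\ge0$.
 The solution with $f(0,0)=1$ and $f_x(0,0)=0$ is positive at time zero, and hence everywhere by Lemma~\ref{lemLax}.
 The inequality in~\eqref{eqnJacobi} thus holds at all times and, by density, for all real $h\in H^1(\R)$.
 The choice $h=\delta_y$ gives $2zu(y,t)\le1$.
 The remaining bounds follow from the definition of $P$ and from~\eqref{eqnTransport}.
\end{proof}

The next estimate says that influence spreads with essentially finite speed.
Its proof is a weighted version of the uniqueness argument in \cite{como00}.

\begin{lemma}\label{lemStab}
 Let $\tilde u$ be another global solution, with initial momentum $0\le\tilde\omega_0\le M$.
 There is a constant $C$, depending only on $M$, such that
 \begin{align}
  \bigl(|u-\tilde u|+|u_x-\tilde u_x|+|P-\tilde P|\bigr)(0,t)\le C\E^{C|t|}\biggl(\int_\R \E^{-|x|/2}\,|\omega_0-\tilde\omega_0|\,dx\biggr)^{1/2}.
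 \end{align}
\end{lemma}

\begin{proof}
 Set $w=u-\tilde u$ and $E(t)=\int_\R(|w|+|w_x|)\varrho\,dx$, where $\varrho(x)=\E^{-|x|/2}$.
 We have
 \begin{align*}
  w_t+uw_x & =-\tilde u_xw-(P-\tilde P)_x, \\
  w_{xt}+uw_{xx} & =-\tilde u_{xx}w+(u+\tilde u)w-\tfrac12(u_x+\tilde u_x)w_x-(P-\tilde P).
 \end{align*}
 Multiply these equations by $\varrho\operatorname{sgn}w$ and $\varrho\operatorname{sgn}w_x$ respectively, and integrate.
 The transport terms contribute at most $CE$ because $|(u\varrho)_x|\le C\varrho$.
 So do the terms with $P-\tilde P$, because this function and its derivative are bounded by $C\E^{-|\cdot|}\ast(|w|+|w_x|)$ and $\E^{-|\cdot|}\ast\varrho\le C\varrho$.
 The only other term with a coefficient that is not bounded in terms of $M$ is $\tilde u_{xx}w$.
 Here we use $|\tilde u_{xx}|\le\tilde u+\tilde\omega=2\tilde u-\tilde u_{xx}$ to get
 \begin{align*}
  \int_\R|\tilde u_{xx}w|\varrho\,dx\le\int_\R 2\tilde u|w|\varrho+\tilde u_x(|w|\varrho)_x\,dx\le CE.
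 \end{align*}
 Therefore $E(t)\le\E^{C|t|}E(0)\le C\E^{C|t|}\int_\R|\omega_0-\tilde\omega_0|\varrho\,dx$, and the last integral is at most $4M$.
 At $x=0$, both $|w|$ and $|P-\tilde P|$ are bounded by $CE$.
 Since $w_x$ is bounded by $4M$ and has Lipschitz constant at most $C\E^{4M|t|}$ in $x$, we also have $w_x(0,t)^2\le C\E^{4M|t|}E(t)$.
\end{proof}

\begin{proposition}\label{propGlobal}
 For every $\omega_0\in\Dp$ there is a unique global solution $u$.
 If $\omega_0$ is almost periodic, then so is $u(\,\cdot\,,t)$ for every $t$, and its frequencies lie in the group generated by those of $\omega_0$.
\end{proposition}

\begin{proof}
 Uniqueness follows from Lemma~\ref{lemStab}, applied to translates.
 For smooth, non-negative and compactly supported momenta, there is a global solution in $C(\R;H^3(\R))\cap C^1(\R;H^2(\R))$ by \cite[Theorem~3.5]{coes98} and the symmetry $(x,t)\mapsto(-x,-t)$.
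 Approximate $\omega_0$ locally uniformly by such momenta that are bounded by $M$.
 By Lemma~\ref{lemStab}, the corresponding functions $u$ and $u_x$ converge locally uniformly, and hence so do $P$, $P_x$, $u_t$, $q$ and $q_\xi$.
 By~\eqref{eqnTransport}, the momenta converge locally uniformly too, so the limit is a global solution.
 Finally, Lemma~\ref{lemStab} gives
 \begin{align*}
  \|u(\,\cdot+y,t)-u(\,\cdot\,,t)\|_\infty\le C\E^{C|t|}\|\omega_0(\,\cdot+y)-\omega_0\|_\infty^{1/2},
 \end{align*}
 which implies the last claim.
\end{proof}

Although we will not need it, note that~\eqref{eqnTransport} also propagates smoothness of $\omega_0$, because $q_\xi$ always has one derivative more than $\omega$.

\section{Spectra}\label{secSP}

For a bounded real Lipschitz function $v$, let $K=K(v)$ be the bounded self-adjoint operator in $H^1(\R)$ given by
\begin{align}
 \langle Kf,h\rangle=\int_\R v\,fh^\ast+v'\,(fh^\ast)'\,dx.
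\end{align}
This is the integral of $fh^\ast$ against $v-v''$.
The {\em spectrum} $\sigma(v)$ of~\eqref{eqnISP} is the set of $z\in\C$ for which $I-zK$ is not invertible.
We write $U(z,v)$ for the matrix $U$ with $v$ in place of $u$, and consider
\begin{align}
 T(z,v)=\frac{d}{dx}-U(z,v)\colon H^1(\R;\C^2)\to L^2(\R;\C^2).
\end{align}
The equation $T(z,v)(f,g)=(F_1,F_2)$ holds if and only if $g=f'-zv'f-F_1$ and
\begin{align}
 \langle(I-zK)f,h\rangle=\int_\R F_1(h'^\ast-zv'h^\ast)-F_2h^\ast\,dx,\quad h\in H^1(\R).
\end{align}
Every continuous antilinear functional of $h$ has this form.
Hence $T(z,v)$ is invertible if and only if $z\notin\sigma(v)$, and its inverse is bounded in terms of $|z|$, $\|v\|_\infty$, $\|v'\|_\infty$ and the norm of $(I-zK)^{-1}$.

Now let $u$ be the global solution with initial momentum $\omega_0$, and let $\Hull$ be the closure of all the functions $u(\,\cdot+y,t)$ with respect to locally uniform convergence.
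By Lemma~\ref{lemBounds}, this is a compact metrizable space, and every $v\in\Hull$ satisfies $|v'|\le v\le2M$.
Moreover, $v(x)-Mx^2$ is concave, so convergence in $\Hull$ implies that the derivatives converge almost everywhere.
It follows by dominated convergence that $K(v)$ and $T(z,v)$ are strongly continuous in $v\in\Hull$ and $z\in\C$.

\begin{proposition}\label{propIso}
 The set $\sigma=\sigma(u(\,\cdot\,,t))$ does not depend on $t$ and is a closed subset of $(0,\infty)$ that is bounded away from zero.
 For $z\notin\sigma$ and $v\in\Hull$, the operator $T(z,v)$ has an inverse, which is bounded uniformly in $v$ and locally uniformly in $z$.
\end{proposition}

\begin{proof}
 Let $z\neq0$ and let $Y$ be a fundamental matrix of~\eqref{eqnLax}.
 For fixed $t$, the matrix $\Phi=Y(\,\cdot\,,t)Y(\,\cdot\,,0)^{-1}$ is bounded because $V$ is, has determinant one, and satisfies $\Phi_x=U(\,\cdot\,,t)\Phi-\Phi U(\,\cdot\,,0)$.
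 Multiplication by $\Phi$ therefore conjugates $T(z,u(\,\cdot\,,0))$ to $T(z,u(\,\cdot\,,t))$.
 This proves the first claim, since $K$ is bounded and non-negative.
 By the spectral theorem,
 \begin{align*}
  \|(I-zK(v))f\|\ge\min\Bigl(1,\inf_{\lambda\in\sigma}|1-z/\lambda|\Bigr)\|f\|
 \end{align*}
 for all $v=u(\,\cdot+y,t)$.
 The inequality extends to $v\in\Hull$ by strong continuity, and a normal operator that is bounded below is invertible.
\end{proof}

We call $\sigma$ the spectrum of $\omega_0$.
Outside of it there are Weyl solutions.

\begin{lemma}\label{lemWeyl}
 For $z\notin\sigma$ and $v\in\Hull$, the solutions of $Y'=U(z,v)Y$ that are square integrable near $+\infty$ form a one-dimensional space.
 The line $d(z,v)\subset\C^2$ of their values at $x=0$ depends continuously on $(z,v)$ and analytically on $z$.
\end{lemma}

\begin{proof}
 The determinant of two solutions is constant, so two independent solutions cannot both be square integrable near the same endpoint.
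 If $F$ is supported in $[-1,0]$, then $T(z,v)^{-1}F$ is a square integrable solution on $[0,\infty)$.
 By Proposition~\ref{propIso}, its value at zero is continuous in $(z,v)$ and analytic in $z$.
 It remains to see that, for given $(z,v)$, this value is non-zero for some $F$.
 Suppose not, and take $F=Z'-UZ$ on $[-1,0]$, where $Z$ is smooth with $Z(0)=0$ and $Z(-1)$ is arbitrary.
 Then $T(z,v)^{-1}F=Z$ on $[-1,0]$, so every solution would be square integrable near $-\infty$.
\end{proof}

The same holds at $-\infty$.
Since the matrix $\Phi$ above is bounded, for every non-zero $z\notin\sigma$ there are non-trivial solutions $(\psi_\pm,\psi_\pm^\qd)$ of~\eqref{eqnLax} that are square integrable near $\pm\infty$ at all times.
The value of the first one at $(x,t)$ spans $d(z,u(\,\cdot+x,t))$.
For real $z$, we choose these solutions real and regard $d(z,v)$ as an angle in $\R/\pi\Z$.

Although $d(z,v)$ depends on $v$ on a whole half-line, it can be recovered by observing the solution on a small interval for a long time.

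\begin{proposition}\label{propStrip}
 Let $J$ be a compact interval with zero in its interior and let $z\notin\sigma$ be real.
 There are $\delta$, $S>0$ such that, whenever
 \begin{align}
  |u(x,a+t)-u(x,b+t)|\le\delta,\quad x\in J,~|t|\le S,
 \end{align}
 the angles $d(z,u(\,\cdot\,,a))$ and $d(z,u(\,\cdot\,,b))$ are at most $\pi/4$ apart.
\end{proposition}

\begin{proof}
 Suppose not, and note that $u$ is Lipschitz continuous on $\R^2$.
 Then there are time translates $u(\,\cdot\,,\cdot+a_k)$ and $u(\,\cdot\,,\cdot+b_k)$ that converge locally uniformly to functions $u_1$ and $u_2$, which agree on $J\times\R$ but satisfy
 \begin{align}\label{eqnDiffer}
  d(z,u_1(\,\cdot\,,0))\ne d(z,u_2(\,\cdot\,,0)).
 \end{align}
 Along both sequences, $u_x$ and $P$ converge boundedly almost everywhere.
 By~\eqref{eqnux}, we have $P=u^2+\frac12u_x^2-u_{xt}-(uu_x)_x$, which passes to the limit in the sense of distributions.
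 Thus the limits of $P$, and with them the limits of $U$ and $V$, agree almost everywhere on $J\times\R$.

 Fix a spectral parameter $\zeta>0$ so small that $\zeta\|K\|\le1/2$ on $\Hull$.
 Along a subsequence, the corresponding fundamental matrices of~\eqref{eqnLax}, normalized at the origin, converge locally uniformly to locally Lipschitz solutions $Y_1$ and $Y_2$ of the limiting systems.
 The gradient of $Y_1^{-1}Y_2$ vanishes almost everywhere on $J\times\R$, so that $Y_1=Y_2$ there.

 For $s>0$, let $e_s$ be a real unit vector for which the first component of $Y_1(0,-s)e_s=Y_2(0,-s)e_s$ is zero.
 For the approximating solutions, Lemma~\ref{lemLax} carries a zero at $(0,-s)$ to a zero at time zero that lies between $s/(2\zeta)$ and $s/(2\zeta)+2Ms$.
 Hence, for $j=1,2$, the first component $f$ of $Y_j(\,\cdot\,,0)e_s$ vanishes at some $y\ge s/(2\zeta)$.
 Let $\chi$ be a smooth real function that equals zero on $(-\infty,0]$ and one on $[1,\infty)$.
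 For large $s$, let $h$ be equal to $\chi f$ on $(-\infty,y]$ and zero elsewhere.
 Testing the equation for $f$ against $\chi h$ gives
 \begin{align*}
  \frac12\langle h,h\rangle\le\langle(I-\zeta K)h,h\rangle=\int_0^1\chi'(x)^2f(x)^2dx\le C,
 \end{align*}
 with $C$ independent of $s$.
 By Fatou's lemma, any limit point of $e_s$ as $s\to\infty$ spans $d(\zeta,u_j(\,\cdot\,,0))$ for both $j$.
 These two lines therefore coincide for all small $\zeta>0$.
 By analyticity they coincide on the connected set $\C\backslash\sigma$, which contradicts~\eqref{eqnDiffer}.
\end{proof}

\section{Rotation angles}\label{secRA}

Let $z>0$.
A non-trivial real solution of~\eqref{eqnLax} can be written as $(f,f^\qd)=r(-\sin\varphi,\cos\varphi)$ with $r>0$ and a continuous {\em angle} $\varphi$ on $\R^2$.
We will use the following three facts.
First, $\varphi$ is Lipschitz continuous, with a constant that depends only on $M$ and $z$.
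Second, at the zeros of $f$ we have $\varphi_t=u+1/(2z)>0$ by~\eqref{eqnft}, so $\varphi(x,\,\cdot\,)$ passes multiples of $\pi$ only upwards.
Third, the angles of two independent solutions never differ by a multiple of $\pi$.
Hence the increments of any two angles between the same two points differ by less than $\pi$.

We define the {\em rotation angle} $\theta_z(t;\omega_0)$ as $\varphi(0,t)$ for the solution with $\varphi(0,0)=0$.
Any angle $\varphi$ then satisfies
\begin{align}\label{eqnShift}
 \bigl|\varphi(y,t)-\varphi(y,0)-\theta_z(t;\omega_0(\,\cdot+y))\bigr|<\pi,\quad y,\,t\in\R.
\end{align}
In particular, $\theta_z(t;\omega_0(\,\cdot+y))-\theta_z(t;\omega_0)$ is bounded in $t$ for each fixed $y$.

\begin{lemma}\label{lemLocal}
 For fixed $z$ and $t$, the angle $\theta_z(t;\omega_0)$ is continuous in $\omega_0\in\Dp$ with respect to the uniform norm.
 Moreover, there is a $\kappa>0$, depending only on $M$ and $z$, with the following property.
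 If $\omega_n$, $\tilde\omega_n\in\Dp$ are bounded by $M$ and $\omega_n-\tilde\omega_n=O(\E^{-R_n})$ uniformly on $[-R_n/2,R_n/2]$, where $R_n\to\infty$, then
 \begin{align}
  \sup_{0\le t\le\kappa R_n}|\theta_z(t;\omega_n)-\theta_z(t;\tilde\omega_n)|\to0.
 \end{align}
\end{lemma}

\begin{proof}
 The rotation angle solves a scalar differential equation whose right-hand side is a trigonometric polynomial in the angle, with coefficients linear in $V(0,t)$.
 By Lemma~\ref{lemStab} and Gronwall's inequality, there is a $C$ depending on $M$ and $z$ such that
 \begin{align*}
  |\theta_z(t;\omega_0)-\theta_z(t;\tilde\omega_0)|\le C\E^{C|t|}\biggl(\int_\R \E^{-|x|/2}\,|\omega_0-\tilde\omega_0|\,dx\biggr)^{1/2}.
 \end{align*}
 For the two sequences, the right-hand side is $O(\E^{C|t|-R_n/8})$, so we can take $\kappa=1/(16C)$.
\end{proof}

Let us say that $z$ {\em lies in a gap} of $\omega_0$ if $z>0$, $z\notin\sigma$ and $z\|K(u(\,\cdot\,,0))\|>1$.
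The last condition means that there is spectrum below $z$.
Since $\|K-\tilde K\|\le4\|\omega_0-\tilde\omega_0\|_\infty$, lying in a gap is an open condition on $z$ and $\omega_0$.
In a gap, a small change of amplitude detunes the rotation.

\begin{lemma}\label{lemDetune}
 Let $\omega_0\in\Dp$ be almost periodic and let $z$ lie in a gap of $\omega_0$.
 For every $N>0$ there is a $\Lambda>1$ such that, for all sufficiently small $\eps>0$,
 \begin{align}\label{eqnDetune}
  \sup_{0\le t\le\Lambda/\eps}\bigl|\theta_z(t;\E^\eps\omega_0)-\theta_z(t;\omega_0)\bigr|>N.
 \end{align}
\end{lemma}

\begin{proof}
 Write $\theta=\theta_z(\,\cdot\,;\omega_0)$ and let $L$ be its Lipschitz constant.
 Since $z\|K\|>1$, the left-hand side of~\eqref{eqnJacobi} at time zero is negative for some compactly supported $h$.
 By almost periodicity, it is negative for a relatively dense set of translates of $h$.
 The zeros of any real solution at time zero are therefore relatively dense.
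 They travel along the disjoint curves~\eqref{eqnChar}, so those in $[-t/(2z),0)$ have crossed the line $x=0$ by time $t$.
 Thus there is a $\gamma>0$ with
 \begin{align}\label{eqnGrowth}
  \theta(t)\ge\gamma t-\pi,\quad t\ge0.
 \end{align}

 The solution with initial momentum $\E^\eps\omega_0$ is $\E^\eps u(x,\E^\eps t)$, and the form of $U$ and $V$ shows that $\theta_z(t;\E^\eps\omega_0)=\theta_{\E^\eps z}(\E^\eps t;\omega_0)$.
 By Lemma~\ref{lemWeyl} and compactness of $\Hull$, the angles $d(z,v)$ and $d(\E^\eps z,v)$ are at most $\pi/4$ apart for all $v\in\Hull$ once $\eps$ is small.
 The increments of the angles of $\psi_+$ at these two parameters then differ by at most $\pi/2$, and~\eqref{eqnShift} gives
 \begin{align*}
  \bigl|\theta_z(t;\E^\eps\omega_0)-\theta(\E^\eps t)\bigr|\le3\pi,\quad t\in\R.
 \end{align*}
 If~\eqref{eqnDetune} fails, then $|\theta(\E^\eps t)-\theta(t)|\le N+3\pi$ for $0\le t\le\Lambda/\eps$.
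 We apply this $\lceil\eps^{-1}\log\Lambda\rceil$ times to descend from $\Lambda/\eps$ to a time not greater than $1/\eps$.
 With~\eqref{eqnGrowth}, we obtain
 \begin{align*}
  \gamma\Lambda-\pi\eps\le\eps\,\theta(\Lambda/\eps)\le(N+3\pi)(\log\Lambda+\eps)+L.
 \end{align*}
 For large $\Lambda$, this is false for all $\eps\le1$.
\end{proof}

To see what almost periodicity implies for the rotation angle, we use a version of Bohr's theorem on mean motion \cite{bo30}.

\begin{lemma}\label{lemBohr}
 Let $\varphi\colon[0,\infty)\to\R$ have Lipschitz constant $L$.
 Suppose that every subinterval of length $\ell$ contains a $\tau$ for which $\varphi(\,\cdot+\tau)-\varphi$ has oscillation at most $N$.
 Then there is a $\nu\in\R$ such that $|\varphi(s)-\varphi(0)-\nu s|\le N+2L\ell$ for all $s\ge0$.
\end{lemma}

\begin{proof}
 We may assume $\varphi(0)=0$.
 For every $s>0$, the oscillation of $\varphi(\,\cdot+s)-\varphi$ is at most $N'=N+2L\ell$, so that $|\varphi(ns)-n\varphi(s)|\le nN'$.
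 Hence all limit points of $\varphi(t)/t$ at infinity lie within $N'/s$ of $\varphi(s)/s$.
 Letting $s\to\infty$ shows that there is only one limit point $\nu$, and the claim follows.
\end{proof}

\begin{proposition}\label{propNec}
 Let $z>0$ with $z\notin\sigma$.
 \begin{enumerate}
  \item[(i)] If $u(x,\,\cdot\,)$ is asymptotically almost periodic for all $x$ in a dense subset of some interval, then there are $\nu$ and $N$ such that
  \begin{align}\label{eqnA}
   |\theta_z(t;\omega_0)-\nu t|\le N,\quad t\ge0.
  \end{align}
  \item[(ii)] If $\omega_0$ is almost periodic and $\{u(\,\cdot\,,t)\,|\,t\ge0\}$ is relatively compact in the uniform norm, then there is an $N$ such that
  \begin{align}\label{eqnB}
   |\theta_z(t;\omega_0(\,\cdot+y))-\theta_z(t;\omega_0)|\le N,\quad y\in\R,~t\ge0.
  \end{align}
 \end{enumerate}
\end{proposition}

\begin{proof}
 Let $\varphi$ be the angle of $\psi_+$.

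 (i) After a translation, which changes the rotation angle by a bounded function, the interval contains an interval $J$ as in Proposition~\ref{propStrip}.
 Let $\delta$ and $S$ be given by that proposition.
 The solution is Lipschitz in $x$, and finitely many almost periodic functions have relatively dense common almost periods.
 So there are a $t_0$ and a relatively dense set of $\tau$ such that $|u(x,t+\tau)-u(x,t)|\le\delta$ for $x\in J$, $t\ge t_0$ and $\tau\ge0$.
 For $t\ge t_0+S$, the continuous function $\varphi(0,t+\tau)-\varphi(0,t)$ then stays within $\pi/4$ of $\pi\Z$, and so its oscillation is at most $\pi/2$.
 Now apply Lemma~\ref{lemBohr} and~\eqref{eqnShift}.

 (ii) A relatively compact family of almost periodic functions has relatively dense common $\delta$-almost periods $\tau$ for each $\delta>0$.
 Since $d(z,\,\cdot\,)$ is uniformly continuous on $\Hull$, we can choose $\delta$ so that $\varphi(\,\cdot+\tau,t)-\varphi(\,\cdot\,,t)$ has oscillation at most $\pi/2$ for all $t\ge0$.
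 Lemma~\ref{lemBohr} gives
 \begin{align*}
  |\varphi(\pm y,t)-\varphi(0,t)-\nu_\pm(t)y|\le C,\quad y,\,t\ge0.
 \end{align*}
 As $\varphi(y,t)-\varphi(y,0)$ is bounded in $y$ for each $t$, the slopes $\nu_\pm$ do not depend on $t$.
 It remains to subtract the estimate at time zero and to use~\eqref{eqnShift}.
\end{proof}

When the spectrum has a very wide gap, the solution resembles a train of peakons that can be counted as they pass, and one point of observation is enough.

\begin{proposition}\label{propWide}
 Suppose that the spectrum of the operator $K(u(\,\cdot\,,0))$ lies in
 \begin{align}\label{eqnWide}
  \bigl[0,\tfrac1{100}\bigr)\cup\bigl(\tfrac{99}{100},\tfrac{101}{100}\bigr).
 \end{align}
 If $u(x,\,\cdot\,)$ is asymptotically almost periodic for one $x$, then~\eqref{eqnA} holds with $z=2$ for some $\nu$ and $N$.
\end{proposition}

\begin{proof}
 We may assume $x=0$.
 By Proposition~\ref{propIso}, the spectrum of $K=K(u(\,\cdot\,,t))$ lies in~\eqref{eqnWide} at all times.
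 For $\frac14\le\mu\le\frac34$ and $z=1/\mu$, set
 \begin{align*}
  G(\mu,t)=\langle(\mu-K)^{-1}\delta_0,\delta_0\rangle=z\,\frac{\psi_+(0,t)\psi_-(0,t)}{\psi_+\psi_-^\qd-\psi_+^\qd\psi_-},
 \end{align*}
 where the denominator is a non-zero constant.
 This is a continuous function that is strictly decreasing in $\mu$.
 As a function of $t$, it has only simple zeros by~\eqref{eqnft}.
 The spectral theorem, the identities $\langle K\delta_0,\delta_0\rangle=2u(0,t)$ and
 \begin{align*}
  \frac{\mu(1-\mu)}{\mu-s}=1-\mu-s+\frac{s(1-s)}{\mu-s},
 \end{align*}
 and the assumption on the spectrum give
 \begin{align}\label{eqnGu}
  \bigl|\mu(1-\mu)G(\mu,t)-1+\mu+2u(0,t)\bigr|<\tfrac1{20}.
 \end{align}

 Let $t_1<t_2$ be consecutive zeros of $G(\frac12,\,\cdot\,)$.
 If this function is negative in between, then $G(\frac14,t)\le0$ for some $t\in(t_1,t_2)$.
 Otherwise $G(\,\cdot\,,t)$ would have a zero in $(\frac14,\frac12]$ that depends continuously on $t\in[t_1,t_2]$ and attains its minimum $\mu_0$ in the interior.
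 But then $G(\mu_0,\,\cdot\,)$ would vanish there without changing sign.
 In the same way, if $G(\frac12,\,\cdot\,)$ is positive in between, then $G(\frac34,t)\ge0$ for some $t\in(t_1,t_2)$.
 By~\eqref{eqnGu}, we have $2u(0,t)>\frac7{10}$ in the first case and $2u(0,t)<\frac3{10}$ in the second.
 Also by~\eqref{eqnGu}, the function $G(\frac12,\,\cdot\,)$ is negative where $2u\ge\frac6{10}$ and positive where $2u\le\frac4{10}$.

 There are a $t_0$ and a relatively dense set of $\tau$ with $|u(0,t+\tau)-u(0,t)|\le\frac1{20}$ for $t\ge t_0$ and $\tau\ge0$.
 Let $n(I)$ be the number of zeros of $G(\frac12,\,\cdot\,)$ in a compact interval $I\subset[t_0,\infty)$.
 The previous paragraph shows that $n(I+\tau)\ge n(I)-2$ and $n(I)\ge n(I+\tau)-2$.
 On the other hand, $n(I)$ counts the zeros of $\psi_+$ and $\psi_-$ for $z=2$.
 It thus differs by at most three from $2/\pi$ times the increment over $I$ of the angle $\varphi(0,\,\cdot\,)$ of $\psi_+$.
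 So $\varphi(0,\cdot+\tau)-\varphi(0,\,\cdot\,)$ has oscillation at most $4\pi$ on $[t_0,\infty)$, and Lemma~\ref{lemBohr} applies.
\end{proof}

\section{Generic initial data}\label{secGen}

From now on, $\Mod$ is a subgroup of $\R$ that is not cyclic, or equivalently, a dense one.
We write initial momenta as $\omega_0=\E^g$ and let $g$ vary in one of the following spaces.
Here $\mathbb{T}=\R/2\pi\Z$ and $|k|=|k_1|+\dots+|k_d|$ for $k\in\Z^d$.

\begin{definition}\label{defAdm}
 An admissible space $X$ is the completion of the real trigonometric polynomials with frequencies in $\Mod$ in one of the following topologies.
 \begin{enumerate}
  \item[(a)] Uniform convergence on $\R$ of all derivatives up to a given order $r\le\infty$.
  \item[(b)] Uniform convergence on a given strip $|\mathrm{Im}\,x|\le h$.
 \end{enumerate}
 If $\Mod=\{k\cdot\alpha\,|\,k\in\Z^d\}$ for a rationally independent $\alpha\in\R^d$ with $d\ge2$, then we write $g(x)=F(\alpha x)$ and also allow the following.
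 \begin{enumerate}
  \item[(c)] Convergence of $F$ in $C^r(\mathbb{T}^d)$ with $0\le r\le\infty$, provided that
  \begin{align}\label{eqnArith}
   \liminf_{|k|\to\infty}|k|^s\,|k\cdot\alpha|=0\quad\text{for all finite }s\le r.
  \end{align}
  \item[(d)] Uniform convergence of $F$ on the set where all coordinates have imaginary part of modulus at most $h$, provided that
  \begin{align}\label{eqnArith2}
   \limsup_{|k|\to\infty}\E^{-h|k|}\log\frac1{|k\cdot\alpha|}=\infty.
  \end{align}
 \end{enumerate}
\end{definition}

By Dirichlet's theorem, \eqref{eqnArith} holds for every $\alpha$ when $r<d-1$.
For $r=\infty$ it says that $\alpha$ is Liouville, while~\eqref{eqnArith2} holds for a residual set of $\alpha$.
Each admissible space is a Banach algebra, or a Fr\'echet algebra if $r=\infty$.
Its seminorms are translation invariant, and its elements have relatively dense almost periods with respect to each of them.
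The map $g\mapsto\E^g$ is a homeomorphism onto an open subset of $X$.
In cases (a) and (c), this subset consists of all elements with positive infimum, so that generic $g$ and generic positive $\omega_0$ mean the same.

The arithmetic conditions are only needed to find cheap modulations with long plateaus.

\begin{lemma}\label{lemPlateau}
 In an admissible space $X$ there are functions $0\le\chi_n\le1$, points $y_n\in\R$ and numbers $R_n\to\infty$ such that $\chi_n/R_n\to0$ in $X$ and
 \begin{align}
  \chi_n(x) & \le\E^{-R_n}, & 1-\chi_n(x+y_n) & \le\E^{-R_n}, \qquad |x|\le R_n.
 \end{align}
\end{lemma}

\begin{proof}
 We choose positive $\xi_n\in\Mod$ that tend to zero and set $y_n=\pi/\xi_n$.
 In cases (a), (b) and (d), take $\chi_n(x)=\sin^2(\xi_nx/2)$ and $R_n=\log(1/\xi_n)$.
 The inequalities hold because $\xi_n^2R_n^2/4\le\xi_n$.
 In cases (a) and (b), the sequence $\chi_n$ is bounded in $X$.
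 In case (d), its norm is at most $\E^{h|k_n|}$, where $\xi_n=k_n\cdot\alpha$, and we choose $k_n$ according to~\eqref{eqnArith2}.
 In case (c), let $\chi$ be a smooth $2\pi$-periodic function with values in $[0,1]$ that equals zero on $[-1,1]$ and one on $[\pi-1,\pi+1]$.
 Take $\chi_n(x)=\chi(\xi_nx)$ and $R_n=1/\xi_n$.
 The $C^s$ norm is then $O(|k_n|^s)$, and we choose $k_n$ according to~\eqref{eqnArith}.
\end{proof}

Let $O_z$ be the open set of all $g\in X$ for which $z$ lies in a gap of $\E^g$.

\begin{lemma}\label{lemGaps}
 The union of the sets $O_z$ over all rational $z>0$ is dense in $X$.
\end{lemma}

\begin{proof}
 Lying in a gap is an open condition on $z$, so we may allow all real $z>0$.
 Let $g$ be a trigonometric polynomial.
 By truncating the exponential series of $g/2$, we find a positive trigonometric polynomial $w$ that is invertible in $X$ and such that $w^2$ is as close to $\E^g$ as we wish.
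 Denote its mean by $\bar w$.
 Choose a large $z$ with $2\sqrt z\,\bar w\in\Mod$ and set $\phi(x)=\sqrt z\int_0^xw(s)ds$.
 Then $2\phi(x)-2\sqrt z\,\bar wx$ is a trigonometric polynomial, so $\cos2\phi$ belongs to $X$.
 The function
 \begin{align*}
  \omega_0=w^2(1-\eta\cos2\phi)+\frac1z\biggl(\frac14-\frac34\frac{w'^2}{w^2}+\frac12\frac{w''}{w}\biggr)
 \end{align*}
 is arbitrarily close to $w^2$ in $X$ if we first take $z$ large and then $\eta>0$ small.

 A computation shows that $f=w^{-1/2}\,p\circ\phi$ solves~\eqref{eqnISP} with this coefficient whenever $p$ solves Mathieu's equation $-p''+\eta\cos(2s)p=p$.
 The first instability interval of this equation has the endpoints $1\pm\eta/2+O(\eta^2)$ and thus contains one; see \cite{mawi66}.
 Floquet's theorem therefore provides two solutions $Y_\pm$ of $Y'=UY$ whose norms are comparable to $\E^{\mp\gamma\phi}$ for some $\gamma>0$.
 As $\phi'$ is bounded and bounded away from zero, variation of constants gives an inverse of $T$ with an exponentially decaying kernel.
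 Hence $z\notin\sigma$.
 Finally, $z\|K\|\ge4z\inf\omega_0>1$ for large $z$.
\end{proof}

We can now show that the conclusions of Proposition~\ref{propNec} are exceptional.

\begin{proposition}\label{propNowhere}
 Let $z$, $N>0$.
 The set $A$ of $g\in O_z$ for which $\omega_0=\E^g$ satisfies~\eqref{eqnA} with some $\nu$, and the set $B$ of $g\in O_z$ for which it satisfies~\eqref{eqnB}, are both nowhere dense in $X$.
\end{proposition}

\begin{proof}
 Both sets are relatively closed in $O_z$ by Lemma~\ref{lemLocal}; in the case of $A$, note that $|\nu|$ is bounded by the Lipschitz constant of the angle.
 Suppose that one of them contains all $\tilde g$ with $\|\tilde g-g\|<2\rho$, for some $g\in X$, some continuous translation invariant seminorm and some $\rho>0$.
 Abbreviate $\theta(t;\tilde g)=\theta_z(t;\E^{\tilde g})$.
 We claim that
 \begin{align}\label{eqnTwoPoints}
  |\theta(t;\tilde g(\,\cdot+y))-\theta(t;\tilde g)|\le2N,\quad t\ge0,
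 \end{align}
 whenever $\|\tilde g-g\|<\rho$ and $\|g(\,\cdot+y)-g\|<\rho$.
 For $B$ this holds by definition.
 For $A$, both $\tilde g$ and its translate belong to $A$.
 They have the same $\nu$ because their rotation angles differ by a bounded function, and~\eqref{eqnTwoPoints} follows.

 Let $\kappa$ be given by Lemma~\ref{lemLocal} for $M=2\sup\E^g$, and let $\Lambda$ be given by Lemma~\ref{lemDetune} for $\omega_0=\E^g$ with $4N+1$ in place of $N$.
 With the data from Lemma~\ref{lemPlateau}, set
 \begin{align*}
  \eps_n & =\frac{\Lambda}{\kappa R_n}, & g_n & =g+\eps_n\chi_n.
 \end{align*}
 Both $g_n$ and $g+\eps_n$ converge to $g$ in $X$.
 Since the almost periods of $g$ are relatively dense, there are points $x_n$ with $\|g(\,\cdot+x_n)-g\|<\rho$ for which $x_n-y_n$ is bounded.
 For large $n$, the function $g_n$ agrees up to $O(\E^{-R_n})$ with $g$ on $[-R_n/2,R_n/2]$, and with $g+\eps_n$ on the translate of this interval by $x_n$.
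 Lemma~\ref{lemLocal} gives
 \begin{align*}
  \theta(t;g_n) & =\theta(t;g)+o(1), \\
  \theta(t;g_n(\,\cdot+x_n)) & =\theta(t;g(\,\cdot+x_n)+\eps_n)+o(1),
 \end{align*}
 uniformly for $0\le t\le\kappa R_n=\Lambda/\eps_n$.
 We now apply~\eqref{eqnTwoPoints} with $y=x_n$ to $g_n$ and to $g+\eps_n$, and obtain
 \begin{align*}
  |\theta(t;g+\eps_n)-\theta(t;g)|\le4N+o(1),\quad 0\le t\le\Lambda/\eps_n.
 \end{align*}
 This contradicts Lemma~\ref{lemDetune}.
\end{proof}

Our main result follows.
Recall from Section~\ref{secGS} that the solutions in question are bounded on $\R^2$ and almost periodic in space at all times.

\begin{theorem}\label{thmGeneric}
 Let $X$ be an admissible space.
 For all $g$ in a residual subset of $X$, the global solution $u$ with initial momentum $\E^g$ has the following properties.
 \begin{enumerate}
  \item[(i)] The set of $x\in\R$ for which $t\mapsto u(x,t)$ is asymptotically almost periodic is nowhere dense.
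  \item[(ii)] The orbit $\{u(\,\cdot\,,t)\,|\,t\ge0\}$ is not relatively compact in the uniform norm.
 \end{enumerate}
\end{theorem}

\begin{proof}
 By Lemma~\ref{lemGaps}, the union of the sets $O_z$ over rational $z>0$ is open and dense.
 Remove from it the sets $A$ and $B$ of Proposition~\ref{propNowhere} for all rational $z>0$ and all integers $N\ge1$.
 What remains is residual, and its elements satisfy (i) and (ii) by Proposition~\ref{propNec}.
\end{proof}

In particular, there are such data arbitrarily close to any positive constant.
Near a sparse train of peakons, there are no exceptional points at all.

\begin{theorem}\label{thmEvery}
 Every admissible space contains a non-empty open set $O$ such that, for all $g$ in a residual subset of $O$, the function $t\mapsto u(x,t)$ is not asymptotically almost periodic for any $x\in\R$.
\end{theorem}

\begin{proof}
 Let $O$ be the set of $g$ for which $K(u(\,\cdot\,,0))$ has norm greater than $1/2$ and spectrum in~\eqref{eqnWide}.
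 This is an open subset of $O_2$, and the assertion about it follows from Propositions~\ref{propWide} and~\ref{propNowhere}.

 To see that $O$ is not empty, take a small positive $\xi\in\Mod$ and set $\ell=2\pi/\xi$.
 For $v(x)=\frac12\sum_{n\in\Z}\E^{-|x-n\ell|}$, we have $K(v)=\sum_{n\in\Z}\langle\,\cdot\,,\delta_{n\ell}\rangle\delta_{n\ell}$.
 The non-zero spectrum of this operator is that of the Gram matrix with entries $\E^{-|n-m|\ell/2}$, and so lies within $2/(\E^{\ell/2}-1)$ of one.
 Let $g_k(x)=k\cos(\xi x)+c_k$, where $c_k$ is chosen so that $\E^{g_k}$ has integral one over a period.
 The periodic functions $v_k=\frac12\E^{-|\cdot|}\ast\E^{g_k}$ converge to $v$ in $H^1(0,\ell)$ as $k\to\infty$.
 Since
 \begin{align*}
  \|K(v_k)-K(v)\|\le C\sup_{y\in\R}\|v_k-v\|_{H^1(y,y+1)},
 \end{align*}
 we have $g_k\in O$ for large $k$.
\end{proof}

We end with a family of explicit limit-periodic data, which are entire and bounded on every horizontal strip.

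\begin{theorem}\label{thmExample}
 Let $q_n=2^{4^n}$.
 If $a>0$ is small and $b>0$ is small in terms of $a$, then the global solution with initial momentum
 \begin{align}
  \omega_0(x)=\exp\biggl(a\cos x+b\sum_{n=1}^\infty2^{-n}\sin^2\frac{x}{q_n}\biggr)
 \end{align}
 has an orbit that is not relatively compact in the uniform norm.
 In particular, $t\mapsto u(\,\cdot\,,t)$ is not almost periodic in this norm.
\end{theorem}

\begin{proof}
 For $a=b=0$, the number $z=1/2$ is a double antiperiodic eigenvalue of~\eqref{eqnISP} on $[0,2\pi]$, with eigenfunctions $\cos(x/2)$ and $\sin(x/2)$.
 For $b=0$ and small $a$, it splits into $\frac12\pm\frac a4+O(a^2)$.
 Hence $z=1/2$ lies in a gap, and this remains true for small $b$.

 Set $y_n=\pi q_n/2$, $R_n=\log q_n$ and $\eps_n=2^{-n}b$.
 Translation by $y_n$ leaves the cosine and the first $n-1$ terms of the series unchanged.
 It changes the later terms by $O(q_n^{-3})$ in total, and it increases the $n$th term of the exponent by $\eps_n\cos(2x/q_n)$.
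 Therefore $\omega_0(\,\cdot+y_n)=\E^{\eps_n}\omega_0+O(\E^{-R_n})$ on $[-R_n,R_n]$.
 If the orbit were relatively compact, then~\eqref{eqnB} and Lemma~\ref{lemLocal} would give
 \begin{align*}
  |\theta_z(t;\E^{\eps_n}\omega_0)-\theta_z(t;\omega_0)|\le N+o(1),\quad0\le t\le\kappa R_n.
 \end{align*}
 Since $\eps_nR_n\to\infty$, this contradicts Lemma~\ref{lemDetune}.
\end{proof}

\end{document}
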